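# Mean Field Equilibrium: Global Stability at Every Discount Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean field equilibrium (MFE) is a steady state, so it predicts the effect of a policy only if the industry actually moves to it. We study this question for industries of heterogeneous, forward-looking firms that interact through prices, and obtain three results. First, in monotone models in which expected output gaps between firms do not widen, every equilibrium path converges to the unique MFE. This holds for every discount factor, initial distribution, strength of competition and number of markets. Second, the condition on gaps is sharp: at every discount factor, an arbitrarily small violation allows permanent cycles in a model with a unique MFE. Third, in the quality ladder model and in capacity models, convergence is exponential under standard curvature conditions. With lognormal shocks, every Markov perfect equilibrium of the game with many firms then keeps the price close to its MFE value in the long run.

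## 1 Introduction

Mean field equilibrium is widely used as a tractable substitute for Markov perfect equilibrium (MPE) in models of industry dynamics (Ericson and Pakes, 1995; Weintraub et al., 2008; Adlakha et al., 2015). Light and Weintraub (2022), henceforth LW, prove that the MFE is unique in a class of monotone models, with the aim of making counterfactual predictions sharp.

Uniqueness settles only part of this problem. After a change in policy, the industry starts from the old distribution of firms. It then follows a nonstationary equilibrium, of the kind computed by Benkard et al. (2024). The new MFE describes the outcome only if that path converges. Discounted equilibrium paths can be cyclical or chaotic even in concave models (Boldrin and Montrucchio, 1986; Mitra et al., 1991). We show that cycles also occur under the assumptions of LW, and we identify one further condition that rules them out at every discount factor.

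We discuss each contribution in turn, together with earlier work.

**Stability.** The further condition concerns only the problem of a single firm facing a constant price. If two firms differ only in size, their expected difference in output next period must not exceed the current difference. Theorem 1 shows that every equilibrium path then converges to the unique MFE. The theorem needs no smoothness or concavity in the firm's problem. It allows several interdependent markets, so the interaction need not be scalar.

Classical turnpike theorems require patience (Scheinkman, 1976) or enough curvature relative to the discount rate (Cass and Shell, 1976). Results for all discount factors use identical firms (Lucas and Prescott, 1971) or separable or symmetric deterministic technologies (Scheinkman, 1978; Dasgupta and McKenzie, 1985). For mean field games, long-run convergence is known for small discount rates (Cardaliaguet and Porretta, 2019; Cirant and Porretta, 2021), for weak interactions (Cecchin et al., 2024), and under contraction conditions (Aydın and Başar, 2026). Continelli et al. (2026) obtain turnpike estimates with discounting from monotonicity of state–costate pairs. The algorithms of Light (2025) find a stationary MFE but do not describe equilibrium paths. We know of no earlier convergence theorem for the models of LW that leaves discounting and demand unrestricted.

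The main step is a *dynamic law of supply* (Theorem 2). Along any price path, optimizing firms produce more, on average, when the price is high relative to its own future. Downward-sloping demand gives the opposite inequality, so prices must settle down. Pairing two inequalities in this way is the multiplier method of Zames and Falb (1968), which treats a linear system with monotone feedback. Here the supply side is a nonlinear stochastic control problem. Our proof decomposes it by price levels, an idea familiar from the theory of the Gittins index (Whittle, 1980; Weber, 1992). It then applies the rearrangement inequality of Lorentz (1953) across calendar time, much as Aubry and Le Daeron (1983) compare a path with its translates.

**Sharpness.** Theorem 3 shows that the condition cannot be relaxed by any factor greater than one. The examples are capacity models that satisfy all the assumptions of LW, and there is one for every discount factor.

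**Dynamic oligopoly.** We verify the condition from primitives. It holds in the quality ladder model of LW without further assumptions, and in their capacity model when $z\bar q'(z)$ is increasing, where $\bar q(z)$ is the capacity of a firm in state $z$. Theorem 4 gives an exponential rate. Theorem 5 treats the game with $N$ firms. Weintraub et al. (2008) and Adlakha et al. (2015) show that stationary mean field strategies are approximate equilibria of such games. We prove a converse for prices, valid for all equilibria and uniformly in time.

## 2 The Model

### 2.1 The Industry

Throughout, "increasing" and "decreasing" are meant in the weak sense.

*Time and players.* Periods are $t=1,2,\dots$. There is a unit mass of firms with independent shocks.

*States.* A firm's state is $s=(x,\varepsilon)$. Its size $x$ lies in a compact set $X\subset\mathbb R$. The shock $\varepsilon$ lies in a Polish space $E$ and follows a Feller kernel $K$ with invariant law $\pi$. We write $\mathbb E_\varepsilon$ for the expectation over $\varepsilon'\sim K(\varepsilon,\cdot)$. A population state is a law on $X\times E$ with second marginal $\pi$. The set $\mathcal P$ of population states is weakly compact.

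*Actions.* In period $t$ the firm observes $\varepsilon_t$ and chooses $x_t\in\Gamma(x_{t-1},\varepsilon_t)$. A *plan* is a feasible process $(s_t)_{t\ge0}$, adapted to a filtration in which $\varepsilon$ is Markov with kernel $K$. Randomization is allowed.

*Payoff.* At price $P_t$ the firm earns $P_t\,q(s_t)-c_t$, where $q$ is output and $c_t=c(x_{t-1},x_t,\varepsilon_t)$ is cost.

*Discount factor.* The discount factor $\beta\in(0,1)$ is arbitrary.

*Prices.* If $\mu_t$ is the law of $s_t$, aggregate output is $Q_t=\int q\,d\mu_t$. The price is $P_t=\nabla W(Q_t)$, where $W$ is gross consumer surplus.

**Assumption 1.**

(i) $\Gamma$ is continuous with nonempty compact values. The functions $q$ and $c$ are bounded and continuous.

(ii) $q$ is increasing in $x$. For each $\varepsilon$, the graph of $\Gamma(\cdot,\varepsilon)$ is a sublattice of $\mathbb R^2$ on which $c(\cdot,\cdot,\varepsilon)$ is submodular.

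(iii) $W$ is concave and $C^1$ on an open convex set containing all feasible aggregate outputs.

**Example 1.** In the capacity and quality ladder models of LW (Section 4.1), a firm in state $z_t$ spends $a_t\in[0,\bar a]$ and earns $\bar P(H_t)\bar q(z_t)-d\,a_t$. Here $d>0$, and $H_t$ is the population mean of $\bar q(z_t)$. The next state is
$$z_{t+1}=\min\{x_t\zeta_{t+1},\bar z\},\qquad x_t=(1-\delta)z_t+\kappa(a_t).$$
The shocks $\zeta_t>0$ are i.i.d., $\delta\in(0,1)$, and $(1-\delta)\mathbb E\zeta<1$. The function $\kappa$ is continuous, strictly increasing and strictly concave, with $\kappa(0)>0$. The function $\bar q$ is continuous, increasing and concave on $[0,\infty)$, and positive and $C^1$ on $(0,\infty)$. Inverse demand $\bar P$ is continuous, nonnegative and decreasing on $(0,\infty)$.

LW assume that $\zeta$ takes finitely many values, with $(1-\delta)\zeta<1$. The cap $\bar z$ can then be chosen so that it never binds. Their quality ladder model has $\bar q(z)=(1+z)^{\theta_1}$ with $\theta_1\in(0,1)$, and $\bar P(H)=\tilde c/H$.

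To put the example in our form, credit the revenue of period $t+1$ to period $t$. Then $\varepsilon=\zeta$ and
$$X=[\kappa(0),\,(1-\delta)\bar z+\kappa(\bar a)],\qquad q(x)=\mathbb E\,\bar q(\min\{x\zeta,\bar z\}),\qquad W'=\beta\bar P .$$

### 2.2 Several Markets

We allow $J$ populations with a common $\beta$, each with its own $X,E,K,\Gamma,q,c$. Then $Q_t$ and $P_t=\nabla W(Q_t)$ are vectors in $\mathbb R^J$, and population $j$ is paid the $j$th price. Assumptions on firms apply to each population, and we suppress the index $j$. Let $I=[\underline p,\bar p]$ be the smallest interval containing all coordinates of $\nabla W$ at feasible outputs.

### 2.3 Equilibrium Paths and Mean Field Equilibrium

**Definition 1.** An *equilibrium path* from $\mu_0\in\mathcal P$ consists of prices $(P_t)$ and a plan with initial law $\mu_0$, such that the plan maximizes $\mathbb E\sum_{t\geq1}\beta^{t-1}(P_tq(s_t)-c_t)$ and $P_t=\nabla W(Q_t)$ for all $t$. An *MFE* is an equilibrium path along which $\mu_t$ is constant.

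At a constant price $p$, the value function solves
$$V^p(x,\varepsilon)=\mathbb E_\varepsilon\max_{x'\in\Gamma(x,\varepsilon')}\big\{p\,q(x',\varepsilon')-c(x,x',\varepsilon')+\beta V^p(x',\varepsilon')\big\}.$$
Let $g_p(x,\varepsilon')$ be the largest maximizer, and let $M_pf(x,\varepsilon)=\mathbb E_\varepsilon f(g_p(x,\varepsilon'),\varepsilon')$.

By the maximum theorem, $V$ is continuous and $g$ is jointly measurable. Maximization over a sublattice preserves supermodularity, and the largest maximizer of a supermodular function increases with the parameters (Topkis, 1998). Hence $g_p$ is increasing in $x$ and $p$, and
$$f\text{ bounded and increasing in }x\ \Longrightarrow\ M_pf\text{ is increasing in }x\text{ and in }p. \tag{1}$$

The next assumption is the single-valuedness and ergodicity condition of LW.

**Assumption 2.** For each $p\in I$:

(i) For every $(x,\varepsilon)$, the maximizer above is unique for $K(\varepsilon,\cdot)$-almost every $\varepsilon'$.

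(ii) $M_p$ has an invariant law $\mu^p\in\mathcal P$, and $\mu M_p^n\to\mu^p$ weakly for every $\mu\in\mathcal P$.

By (1), long-run supply $S(p)=\int q\,d\mu^p$ is increasing in $p$. The MFEs are the pairs $(p,\mu^p)$ with $p=\nabla W(S(p))$.

## 3 Main Results

Section 3.1 proves the stability theorem, using an inequality established in Section 3.2. Section 3.3 shows that the main assumption is sharp. The letter $C$ denotes constants that depend only on the primitives, including $\beta$. Proofs omitted from the text are in the Appendix.

### 3.1 The Stability of an MFE

**Assumption 3.** For each $p\in I$, the expected change in output $M_pq-q$ is decreasing in $x$.

Equivalently, for $x\ge\tilde x$,
$$M_pq(x,\varepsilon)-M_pq(\tilde x,\varepsilon)\le q(x,\varepsilon)-q(\tilde x,\varepsilon).$$
Like the conditions in LW's uniqueness theorem, this concerns optimal behavior in a stationary environment. Section 4 gives conditions on primitives.

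**Theorem 1.** *Suppose that Assumptions 1–3 hold, and let $\beta\in(0,1)$ be arbitrary. There is a unique MFE $(p^*,\mu^*)$. From every $\mu_0\in\mathcal P$ there is an equilibrium path, and its prices are unique. Along every equilibrium path, $P_t\to p^*$ and $\mu_t\to\mu^*$ weakly.*

The key to the proof is the following statement about one population. Its price path need not be an equilibrium.

**Theorem 2 (Dynamic law of supply).** *Suppose that Assumptions 1(i), 1(ii) and 3 hold. For every price path in $I$, every $\mu_0\in\mathcal P$, every optimal plan and every $T$,*
$$\sum_{t=1}^T\sum_{k\ge1}\beta^k\,Q_t\,(P_t-P_{t+k})\ \ge\ -C. \tag{2}$$

**Proof of Theorem 1.** Define
$$B(Q,Q')=W(Q')+\nabla W(Q')\cdot(Q-Q')-W(Q)\ge0.$$
If $B(Q,Q')=0$, the tangent plane at $Q'$ also touches $W$ at $Q$, so $\nabla W(Q)=\nabla W(Q')$. Since
$$(\nabla W(Q)-\nabla W(Q'))\cdot(Q-Q')=-B(Q,Q')-B(Q',Q), \tag{3}$$
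the left side of (3) is nonpositive, and it vanishes only if the two prices are equal.

*Step 1: existence and uniqueness.* Consider the sequences of laws of $(s_{t-1},s_t)$ generated by plans from $\mu_0$. They form a convex set. It is compact in the product of the weak topologies, because $X$ is compact, the law of the shocks is fixed, $K$ is Feller and $\Gamma$ has a closed graph. So some plan maximizes the discounted sum of $W(Q_t)$ minus total expected cost. Differentiating in the direction of any other plan shows that it is optimal at the prices $\nabla W(Q_t)$. Thus an equilibrium path exists.

For two equilibrium paths from $\mu_0$, adding the optimality inequalities gives $\sum_t\beta^{t-1}(P_t-P_t')\cdot(Q_t-Q_t')\ge0$. By (3), $P_t=P_t'$ for all $t$. This is the argument of Lasry and Lions (2007). Similarly, two MFE prices satisfy $(p-p')\cdot(S(p)-S(p'))\ge0$, so there is at most one MFE.

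*Step 2: price changes vanish.* Let $\Phi(Q)=W(Q)-Q\cdot\nabla W(Q)$. Along an equilibrium path,
$$Q_t\cdot(P_t-P_{t+k})=\Phi(Q_{t+k})-\Phi(Q_t)-B(Q_t,Q_{t+k}). \tag{4}$$
Summed over $t\le T$, the $\Phi$ terms telescope to at most $Ck$. Add (2) over the markets and use (4). This gives
$$\sum_{t\ge1}\sum_{k\ge1}\beta^kB(Q_t,Q_{t+k})\le C .$$
In particular $B(Q_t,Q_{t+1})\to0$. By compactness, $P_{t+1}-P_t\to0$.

*Step 3: limit points are MFEs.* Any sequence of dates tending to infinity has a subsequence $t_n$ along which $P_{t_n}\to p$ and, for each $l\in\mathbb Z$, the law of $(s_{t_n+l-1},s_{t_n+l})$ converges. Let $m_l=\lim_n\mu_{t_n+l}$.

By Step 2, $P_{t_n+l}\to p$ for each $l$. Hence the firm's Bellman objective at date $t_n+l$ converges uniformly to the objective at the constant price $p$. The loss from a feasible choice under the latter objective is bounded and continuous, so it vanishes almost surely under each limit law. Assumption 2(i) now gives $m_l=m_{l-1}M_p$.

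Let $f$ be bounded, continuous and increasing in $x$. By (1),
$$\int M_p^nf\,d(\delta_{\min X}\otimes\pi)\le\int f\,dm_0\le\int M_p^nf\,d(\delta_{\max X}\otimes\pi).$$
Both bounds tend to $\int f\,d\mu^p$. Such functions determine a law, so $m_0=\mu^p$ and $p=\nabla W(S(p))$. Thus an MFE exists, and every limit point of $(P_t,\mu_t)$ equals it. ∎

### 3.2 The Dynamic Law of Supply

We first rewrite the problem so that the firm is paid for *changes* in output. Let
$$r_t=(1-\beta)\sum_{k\ge0}\beta^kP_{t+k}\in I,\qquad f(s,s';r)=r\,(q(s')-q(s))-(1-\beta)\,c(x,x',\varepsilon').$$
We call $r_t$ the *level* at date $t$. Since $r_t-\beta r_{t+1}=(1-\beta)P_t$,
$$\sum_{t\ge1}\beta^{t-1}f(s_{t-1},s_t;r_t)=(1-\beta)\sum_{t\ge1}\beta^{t-1}(P_tq(s_t)-c_t)-r_1q(s_0).$$
So the two problems have the same optimal plans. At a constant level $r$, the new problem has value $U^r=(1-\beta)V^r-rq$ and optimal policy $g_r$, and
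$$U^r(s)=\mathbb E_\varepsilon\max_{x'\in\Gamma(x,\varepsilon')}\{f(s,s';r)+\beta U^r(s')\}. \tag{5}$$

Set $b_{v,k}=M_v^k(M_vq-q)$. These functions are uniformly bounded. By Assumption 3 and (1), they are decreasing in $x$. The function $r\mapsto U^r(s)$ is convex, with subgradient $\sum_{k\ge0}\beta^kb_{r,k}(s)$. Therefore
$$U^r(s)=U^{\underline p}(s)+\sum_{k\ge0}\beta^kH_k(s,r),\qquad H_k(s,r)=\int_{\underline p}^r b_{v,k}(s)\,dv .$$
For a sequence of levels $\rho=(\rho_0,\rho_1,\dots)$ in $I$, define
$$\Psi(s;\rho)=U^{\underline p}(s)+\sum_{k\ge0}\beta^kH_k(s,\rho_k).$$

**Lemma 1.** *A firm in state $s$ that faces the levels $\rho_0,\rho_1,\dots$ secures at least $\Psi(s;\rho)$ by acting in each period as if the current level were permanent.*

**Proof.** Let $s'=(g_{\rho_0}(x,\varepsilon'),\varepsilon')$ and
$$D(\rho)=\mathbb E_\varepsilon\big[f(s,s';\rho_0)+\beta\Psi(s';\rho_1,\rho_2,\dots)\big]-\Psi(s;\rho).$$
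By (5), $D=0$ when all levels equal $\rho_0$. Using $b_{v,k}=M_vb_{v,k-1}$, we obtain
$$D(\rho)=\sum_{k\ge1}\beta^k\int_{\rho_0}^{\rho_k}\big[M_{\rho_0}b_{v,k-1}(s)-M_vb_{v,k-1}(s)\big]\,dv .$$
Since $b_{v,k-1}$ is decreasing in $x$, (1) shows that the integrand is nonnegative for $v>\rho_0$ and nonpositive for $v<\rho_0$. Each oriented integral is therefore nonnegative, so $D\ge0$. Iterating this inequality proves the lemma, because $\Psi$ is bounded. ∎

The *quantile coupling* of two laws on $\mathbb R$ evaluates their quantile functions at the same uniform random variable. We use two standard rearrangement facts.

**Lemma 2.**

(a) *Let $G(x,r)=G_0(x)+\int_{\underline p}^r b_v(x)\,dv$, where $G_0$ and $b$ are bounded and measurable and each $b_v$ is decreasing. Among couplings of given laws on $X$ and $I$, the quantile coupling minimizes $\mathbb E\,G$. The minimum changes by at most $2\|G\|_\infty\,e$ when one of the laws moves by $e$ in total variation.*

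(b) *Let $(\xi,\xi')$ take values in a compact sublattice $L\subset\mathbb R^2$, and let $c$ be continuous and submodular on $L$. The quantile coupling of the laws of $\xi$ and $\xi'$ also takes values in $L$ almost surely, and its expected cost is at most $\mathbb E\,c(\xi,\xi')$.*

**Proof.** (a) For each $v$, the expectation of $b_v(x)1_{\{r>v\}}$ is smallest when the event $\{r>v\}$ carries the largest values of $x$. The quantile coupling achieves this for all $v$ at once. For the second claim, any coupling of the old laws becomes a coupling of the new ones after one coordinate is altered on an event of probability $e$, and conversely.

(b) Draw $n$ independent copies of $(\xi,\xi')$. Whenever two points are oppositely ordered, replace them by their meet and join. This keeps the points in $L$, preserves both empirical marginals and does not raise total cost. After finitely many steps the points are sorted. As $n\to\infty$, their empirical law converges almost surely to the quantile coupling. ∎

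**Proof of Theorem 2.**

*Step 1: a lower bound from optimality.* Write $f_t=f(s_{t-1},s_t;r_t)$ and $u_t=\mathbb E\sum_{n\ge t}\beta^{n-t}f_n$. The firm could switch at date $t$ to the rule in Lemma 1, so
$$u_t\ge\mathbb E\,\Psi(s_{t-1};r_t,r_{t+1},\dots).$$
From $u_t=\mathbb Ef_t+\beta u_{t+1}$ we get
$$\sum_{t=1}^T\mathbb Ef_t=(1-\beta)\sum_{t=1}^Tu_t+\beta(u_1-u_{T+1}).$$
Let $\tau$ be uniform on $\{1,\dots,T\}$ and independent of the plan. Then
$$\frac1T\sum_{t=1}^Tr_t(Q_t-Q_{t-1})\ \ge\ (1-\beta)\,\mathbb E\big[c_\tau+\Psi(s_{\tau-1};r_\tau,r_{\tau+1},\dots)\big]-\frac CT. \tag{6}$$
We show that the expectation in (6) is at least $-C/T$.

*Step 2: rearrangement across dates, for a fixed history of shocks.* Extend the shocks to a stationary chain indexed by $\mathbb Z$, with the negative dates conditionally independent of the plan given $\varepsilon_0$. Let $h_t=(\varepsilon_t,\varepsilon_{t-1},\dots)$, and let $\nu_t(\cdot)$ be the conditional law of $x_t$ given $h_t$. Define
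$$\nu=\frac1T\sum_{t=0}^{T-1}\nu_t,\qquad \nu'=\frac1T\sum_{t=1}^{T}\nu_t .$$
At every history, $\nu$ and $\nu'$ differ by at most $1/T$ in total variation.

Put $h=h_\tau$ and $h^-=h_{\tau-1}$. By stationarity, $h$ is independent of $\tau$, and $h^-$ has the same law as $h$. Given $h_{t-1}$, the choice $x_{t-1}$ is independent of $\varepsilon_t$. Hence, conditional on $h$:

- $x_{\tau-1}$ has law $\nu(h^-)$;
- $x_\tau$ has law $\nu'(h)$;
- $r_{\tau+k}$ has its unconditional law $\lambda_k$, which is within $k/T$ of $\lambda_0$ in total variation.

Let $\alpha$ be an independent uniform variable on $(0,1)$. Let $\hat x$, $\hat x'$ and $\hat r$ be the $\alpha$-quantiles of $\nu(h^-)$, $\nu'(h)$ and $\lambda_0$. Put $\hat s=(\hat x,\varepsilon_{\tau-1})$ and $\hat s'=(\hat x',\varepsilon_\tau)$.

Apply Lemma 2 conditionally on $h$. Part (b) gives
$$\hat x'\in\Gamma(\hat x,\varepsilon_\tau)\ \text{ a.s.},\qquad \mathbb E\,c_\tau\ge\mathbb E\,c(\hat x,\hat x',\varepsilon_\tau).$$
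Part (a) gives
$$\mathbb E\,H_k(s_{\tau-1},r_{\tau+k})\ge\mathbb E\,H_k(\hat s,\hat r)-Ck/T.$$
Also, $s_{\tau-1}$ and $\hat s$ have the same law. Summing over $k$ with weights $\beta^k$,
$$\mathbb E\big[c_\tau+\Psi(s_{\tau-1};r_\tau,r_{\tau+1},\dots)\big]\ \ge\ \mathbb E\big[c(\hat x,\hat x',\varepsilon_\tau)+U^{\hat r}(\hat s)\big]-\frac CT. \tag{7}$$

*Step 3: each quantile faces a constant level.* The pair $(\hat s,\hat r)$ is a function of $(h^-,\alpha)$. Given $(h^-,\alpha)$, the shock $\varepsilon_\tau$ has law $K(\varepsilon_{\tau-1},\cdot)$, and $\hat x'$ is a feasible choice. So (5) yields
$$\mathbb E\,U^{\hat r}(\hat s)\ge\mathbb E\big[f(\hat s,\hat s';\hat r)+\beta U^{\hat r}(\hat s')\big].$$
With $F(s,r)=rq(s)+\beta U^r(s)$, this reads
$$(1-\beta)\,\mathbb E\big[c(\hat x,\hat x',\varepsilon_\tau)+U^{\hat r}(\hat s)\big]\ \ge\ \mathbb E\,F(\hat s',\hat r)-\mathbb E\,F(\hat s,\hat r). \tag{8}$$

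Because $h^-$ and $h$ have the same law, $\mathbb E\,F(\hat s,\hat r)$ is unchanged if we replace $h^-$ by $h$ in the definition of $\hat s$. After this replacement, and conditional on $h$, the two terms on the right of (8) integrate $F((\cdot,\varepsilon_\tau),\cdot)$ against the quantile couplings of $\lambda_0$ with $\nu'(h)$ and with $\nu(h)$. Moreover,
$$F(s,r)=F(s,\underline p)+(1-\beta)\int_{\underline p}^r\sum_{k\ge0}\beta^kM_v^kq(s)\,dv,$$
and the integrand is increasing in $x$ by (1). Lemma 2(a), applied to $-F$, shows that the right side of (8) is at least $-C/T$.

Combining (6)–(8) gives $\sum_{t=1}^Tr_t(Q_t-Q_{t-1})\ge-C$. Summation by parts gives $\sum_{t=1}^TQ_t(r_t-r_{t+1})\ge-C$. Finally,
$$r_t-r_{t+1}=(1-\beta)^2\sum_{k\ge1}\beta^{k-1}(P_t-P_{t+k}),$$
which proves (2). ∎

### 3.3 Uniqueness Does Not Imply Stability

Assumption 3 lets output gaps grow by a factor of at most one per period. No larger factor will do.

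**Theorem 3.** *For every $\beta\in(0,1)$ and $\Lambda>1$, there is a capacity model as in Example 1 with the following properties.*

(i) *It satisfies Assumptions 1 and 2 and all the assumptions of LW's uniqueness theorem for capacity models (their Theorem 5). In particular, its MFE is unique.*

(ii) *$M_pq-\Lambda q$ is decreasing in $x$ for every $p\in I$.*

(iii) *From some $\mu_0$, the unique equilibrium price path alternates forever between two distinct values.*

In the example, a marginal investment adds slightly more to output in its second period than in its first. Discounting makes the firm respond mainly to the first price, while the market feels mainly the second output.

## 4 Dynamic Oligopoly Models

### 4.1 Investment Models

We now consider dynamics of the form
$$x_t=\varphi(x_{t-1},\varepsilon_t)+i_t,\qquad i_t\in[\underline i,\bar i],$$
with investment cost $\psi(i_t)$. The set $X$ is a compact interval that is invariant under these dynamics.

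**Assumption 4.**

(i) $q$ and $\varphi$ are bounded, continuous, and increasing and concave in $x$. The function $q$ is Lipschitz in $x$, uniformly in $\varepsilon$. The function $\varphi(\cdot,\varepsilon')$ has a Lipschitz constant $\ell(\varepsilon')$ with $\mathbb E_\varepsilon\ell(\varepsilon')\le\bar\gamma<1$ for all $\varepsilon$. The cost $\psi$ is continuous and strictly convex. Assumption 1(iii) holds, and $\underline p\ge0$.

(ii) $\mathbb E_\varepsilon\,q(\varphi(x,\varepsilon')+\underline i,\varepsilon')-q(x,\varepsilon)$ is decreasing in $x$.

Part (ii) says that output gaps do not widen between firms that invest the minimum. It involves no optimal policy.

**Theorem 4.** *Under Assumption 4, the conclusions of Theorem 1 hold. If in addition $\psi$ is strongly convex and $\nabla W$ is locally Lipschitz, then there are $C$ and $\theta<1$, independent of $\mu_0$, such that $|P_t-p^*|\le C\theta^t$ for all $t$.*

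Productivity may be persistent. For example, take $\varphi=(1-\delta)x$, $\underline i>0$ and $q=\varepsilon x^{\theta_1}$, with $\theta_1\in(0,1]$ and $\varepsilon$ positive and bounded. Part (ii) then holds if $(1-\delta)^{\theta_1}\mathbb E_\varepsilon\varepsilon'\le\varepsilon$.

### 4.2 Capacity Competition and Quality Ladder Models

In Example 1, $\varphi(x,\zeta)=(1-\delta)\min\{x\zeta,\bar z\}$ and $\psi=d\,\kappa^{-1}$. This cost is strongly convex if $\kappa$ is $C^2$ on $[0,\bar a]$ with $\kappa'>0$ and $\kappa''<0$.

**Corollary 1.** *In Example 1, suppose that one of the following holds.*

(a) *$(1-\delta)\zeta\le1$ almost surely, and $z\bar q'(z)$ is increasing on $(0,\bar z]$.*

(b) *$z\bar q'(z)$ is increasing and concave on $(0,\infty)$.*

*Then Assumption 4 holds. Hence, for every discount factor, every equilibrium path converges to the unique MFE.*

Condition (b) holds for $\bar q(z)=(1+z)^{\theta_1}$ and for $\bar q(z)=z^{\theta_1}$, with $\theta_1\in(0,1]$. Thus the quality ladder model of LW is always globally stable. In these models, the comparative statics of LW (Theorem 6) are the actual long-run effects of a permanent change in a parameter.

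### 4.3 Finitely Many Firms

Consider Example 1 with $N$ firms. Firm $j$ earns $\bar P(H_t^N)\bar q(z_{j,t})-d\,a_{j,t}$, where $H^N_t=\frac1N\sum_l\bar q(z_{l,t})$. States are public and investments are private. A strategy may depend on the whole history of states and may randomize independently.

A strategy profile is an *$\eta$-equilibrium* if, after every history, no firm can gain more than $\eta$ by deviating. Every MPE, symmetric or not, is a $0$-equilibrium.

**Theorem 5.** *Suppose that $\log\zeta$ is normal with positive variance, that condition (b) of Corollary 1 holds, and that $\psi$ is strongly convex. Suppose also that $\bar P$ is decreasing and Lipschitz on an open interval containing $[\bar q(0),\bar q(\bar z)]$. Let $H^*$ be the value of $H$ in the MFE. There are $C$, $b>0$ and $\theta<1$ such that, for all $N$, all initial states and every $\eta$-equilibrium,*
$$\mathbb E\,\big|\bar P(H_t^N)-\bar P(H^*)\big|\le C\Big(\theta^t+\big(\eta+\tfrac1N\big)^b\Big)\qquad\text{for all }t\geq1 .$$

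The approximation over a bounded horizon rests on the known principle that noise makes most players in a large game negligible (Al-Najjar and Smorodinsky, 2001; see also Lacker, 2020). Theorem 4 makes the bound uniform in time.

## 5 Conclusions

In monotone models of industry dynamics, a unique MFE need not be the long-run outcome. It is the long-run outcome, at every discount factor, when expected output gaps between firms do not widen. This condition is sharp, and it holds in the standard quality ladder model.

Our argument uses one endogenous state variable per firm, submodular adjustment costs, and interaction through the price of output. It does not cover fixed adjustment costs, aggregate shocks, or the Bewley–Aiyagari model. Whether a dynamic law of supply holds in those settings is a natural next question.

## Appendix: Proofs

### A.1 Investment Models: Proofs of Theorem 4 and Corollary 1

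**Proof of Theorem 4, first statement.** Because $\varphi$ is increasing and $\psi$ is convex, the feasible set is a sublattice and $\psi(x'-\varphi(x,\varepsilon'))$ is submodular. So Assumption 1 holds.

For any nonnegative price path, the Bellman operator preserves functions that are increasing and concave in $x$. Optimal investment is therefore unique. As a function of $y=\varphi(x,\varepsilon')$, it is decreasing, while $y+i$ is increasing. Hence two firms with the same prices and shocks satisfy
$$|x_t-\tilde x_t|\le\ell(\varepsilon_t)\,|x_{t-1}-\tilde x_{t-1}|. \tag{9}$$
Their expected distance contracts by the factor $\bar\gamma$ in each period. Moving the starting date to $-\infty$ produces a stationary limit that does not depend on the initial size. This proves Assumption 2. So far we have used only Assumption 4(i).

Now let $x\ge\tilde x$, with optimal investments $i\le\tilde i$ after the shock $\varepsilon'$. Suppressing $\varepsilon'$, monotonicity and concavity of $q$ give
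$$q(\varphi(x)+i)-q(\varphi(\tilde x)+\tilde i)\le q(\varphi(x)+\tilde i)-q(\varphi(\tilde x)+\tilde i)\le q(\varphi(x)+\underline i)-q(\varphi(\tilde x)+\underline i).$$
Taking expectations and using Assumption 4(ii) gives Assumption 3. ∎

**Lemma 3.** *Suppose that Assumption 4(i) holds and $\psi$ is strongly convex. There is $\theta\in(\beta,1)$ such that optimizing firms with the same shocks, price paths $P$ and $\tilde P$ in $I$, and arbitrary sizes at date $m$ satisfy*
$$\mathbb E|x_t-\tilde x_t|\le C\Big(\theta^{t-m}+\sum_{u>m}\theta^{|t-u|}|P_u-\tilde P_u|\Big).$$

**Proof.** First start the two firms from the same size and the same current shock, and number the periods from $0$. Write $\Delta$ for differences between them. Each $x_u$ is concave in the investment process, so the objective is strongly concave in that process. Adding the two optimality inequalities gives
$$\sum_u\beta^u\,\mathbb E|\Delta i_u|^2\le C\sum_u\beta^u|\Delta P_u|\,\mathbb E|\Delta x_u|\le C\sum_u\beta^u|\Delta P_u|\sum_{l\le u}\bar\gamma^{u-l}\,\mathbb E|\Delta i_l| .$$
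By Young's convolution inequality, the right side is at most
$$C\Big(\sum_u\beta^u|\Delta P_u|^2\Big)^{1/2}\Big(\sum_u\beta^u\,\mathbb E|\Delta i_u|^2\Big)^{1/2}.$$
Hence $|\Delta i_0|\le C\sum_{u\ge0}\beta^{u/2}|\Delta P_u|$. This bounds the difference between the two policies at any common state. Together with (9), it gives
$$\mathbb E|\Delta x_t|\le\bar\gamma\,\mathbb E|\Delta x_{t-1}|+C\sum_{u\ge t}\beta^{(u-t)/2}|\Delta P_u|.$$
Iterate, and take $\theta=\max\{\bar\gamma,\sqrt\beta\}$. ∎

**Proof of Theorem 4, second statement.** By Lemma 3, a price path indexed by $\mathbb Z$ determines outputs $\mathcal Q_t(P)$, obtained by moving the starting date to $-\infty$. This map commutes with time shifts, equals $S(p)$ on constant paths, and satisfies
$$|\mathcal Q_t(P)-\mathcal Q_t(\tilde P)|\le C\sum_u\theta^{|t-u|}|P_u-\tilde P_u|. \tag{10}$$

Extend the equilibrium prices by $P_t=p^*$ for $t\le0$. Then $|Q_t-\mathcal Q_t(P)|\le C\theta^t$ for $t\geq1$. Fix $\vartheta\in(\theta,1)$, put $Q^*=S(p^*)$, and define
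$$e_t=P_t-p^*,\quad y_t=Q_t-Q^*,\quad d_t=|P_{t+1}-P_t|,\quad R_t=\vartheta^t+\sum_u\vartheta^{|t-u|}|e_u| .$$
For $t,m\ge1$ we have $R_t\le\vartheta^{-|t-m|}R_m$. By Theorem 1, $R_t\to0$.

There is $c_0>0$ such that, at feasible outputs,
$$B(Q,Q')\ge c_0|\nabla W(Q)-\nabla W(Q')|^2. \tag{11}$$
Indeed, the function $v\mapsto W(v)-\nabla W(Q')\cdot v$ is maximal at $Q'$, and a gradient step from $Q$ with a small fixed step size raises it by at least the right side of (11).

*Step 1: slowly moving prices are close to $p^*$.* Comparing $P$ with the constant path $P_t$ in (10) gives
$$|Q_t-S(P_t)|\le C\Big(\theta^t+\sum_u\theta^{|t-u|}d_u\Big).$$
Since $S$ is increasing, $e_t\cdot(S(P_t)-Q^*)\ge0$. By (3) and (11), $e_t\cdot y_t\le-2c_0|e_t|^2$. Hence $2c_0|e_t|\le|Q_t-S(P_t)|$. Substituting into $R_m$ and using the Cauchy–Schwarz inequality,
$$R_m^2\le C\Big(\vartheta^m+\sum_u\vartheta^{|m-u|}d_u^2\Big). \tag{12}$$

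*Step 2: the law of supply without a constant.* For $1\le m\le M$, let $\tilde e=e\,1_{[m,M]}$ and $\tilde y=\mathcal Q(p^*+\tilde e)-Q^*$. We claim that
$$\sum_{t\in\mathbb Z}\sum_{k\ge1}\beta^k\,\tilde y_t\cdot(\tilde e_t-\tilde e_{t+k})\ge0. \tag{13}$$
Repeat $\tilde e$ with a large period $n$. The resulting outputs are periodic. Letting $T\to\infty$ in Theorem 2 shows that the sum in (2), taken over one period, is nonnegative. Subtracting $Q^*$ from output does not change that sum. Now let $n\to\infty$, using (10) and dominated convergence.

*Step 3: a bound on the tail.* We compare (13) with
$$A=\sum_{t=m}^M\sum_{k\ge1}\beta^ky_t\cdot(e_t-e_{t+k}).$$
The terms of (13) with $t>M$ vanish. For $t<m$, we have $|\tilde y_t|\le C\theta^{m-t}R_m$ and $\sum_k\beta^k|\tilde e_{t+k}|\le R_m$. For $m\le t\le M$, we have
$$|y_t-\tilde y_t|\le C(\theta^{t-m}R_m+\theta^{M-t}R_M),\qquad \sum_k\beta^k|e_{t+k}-\tilde e_{t+k}|\le\theta^{M-t}R_M,$$
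while $|\tilde y_t|$ and $\sum_k\beta^k|e_t-e_{t+k}|$ are at most $CR_t$. Since $\theta<\vartheta$, summing these errors gives $A\ge-C(R_m^2+R_M^2)$.

On the other hand, (4) implies
$$y_t\cdot(e_t-e_{t+k})=B(Q^*,Q_{t+k})-B(Q^*,Q_t)-B(Q_t,Q_{t+k}).$$
With (11), this gives
$$A\le\sum_{k\ge1}\beta^k\sum_{l=1}^kB(Q^*,Q_{M+l})-\beta c_0\sum_{t=m}^Md_t^2.$$
The first term tends to zero as $M\to\infty$. Using (12), we conclude that for all $m\ge1$,
$$\sum_{t\ge m}d_t^2\le C\Big(\vartheta^m+\sum_u\vartheta^{|m-u|}d_u^2\Big). \tag{14}$$
In particular, $\sum_td_t^2<\infty$.

*Step 4: exponential decay.* Let $w_m=\exp(\min\{m,M\}/n)$, where the integer $n$ satisfies $\exp(1/n)\le\vartheta^{-1/2}$. Multiply (14) by $w_m$ and sum over $m\ge1$. Since $\sum_{m=1}^tw_m\ge nw_t/3$ for $t\ge n$,
$$\frac n3\sum_{t\ge n}w_td_t^2\le C_1\Big(1+\sum_{t\ge0}w_td_t^2\Big)<\infty,$$
where $C_1$ does not depend on $n$, $M$ or $\mu_0$. Fix $n>6C_1$ and let $M\to\infty$. Then $\sum_t\exp(t/n)\,d_t^2\le C$. So $d_t$ decays exponentially, uniformly in $\mu_0$, and so does $|P_t-p^*|\le\sum_{u\ge t}d_u$. ∎

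**Proof of Corollary 1.** Assumption 4(i) holds with $\ell(\zeta)=(1-\delta)\zeta$. The function $q$ is concave on $(0,\infty)$, so it is Lipschitz on $X$.

The expression in Assumption 4(ii) equals
$$\mathbb E\big[q((1-\delta)z+\kappa(0))-\bar q(z)\big],\qquad z=\min\{x\zeta,\bar z\}.$$
It suffices to show that the bracket is decreasing in $z$. Let $\chi(z)=z\bar q'(z)$, and let $q'$ be the right derivative of $q$. Then
$$(1-\delta)\,q'((1-\delta)z+\kappa(0))\le(1-\delta)\,q'((1-\delta)z)\le\frac{\mathbb E\,\chi((1-\delta)\zeta z)}{z}\le\frac{\chi(z)}z=\bar q'(z).$$
The last inequality follows from monotonicity in case (a). In case (b) it follows from Jensen's inequality and $(1-\delta)\mathbb E\zeta<1$. ∎

### A.2 Sharpness: Proof of Theorem 3

**Proof.** Choose $\gamma\in(0,1/20]$ with $1+\gamma<\Lambda$, and then choose $\sigma$ with
$$\max\Big\{\frac{\beta\gamma}{1+\beta\gamma},\frac\gamma\Lambda\Big\}<\sigma<\frac\gamma{1+\gamma}.$$
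Let $1-\delta=2\gamma$. The shock is *low*, $\zeta=1/2$, with probability $1-\omega$. It is *high*, $\zeta=1/(4\gamma)$, with a small probability $\omega>0$. Investment $\kappa(a)$ ranges over $[0.9,1]$, and $\bar z=1/(2\gamma)$. Then $X=[0.9,2]$ and the cap never binds. Let $\bar q$ be smooth, bounded, increasing and concave, with $\bar q(0)=0$, slope $2$ on $[0,0.6]$ and slope $2\sigma$ on $[0.65,\bar z]$.

After a low shock, $x_t=\gamma x_{t-1}+i_t\in[0.9,1.1]$. After a high shock, $x_t=x_{t-1}/2+i_t\in[1.35,2]$. On these two intervals $q$ is affine, with respective slopes
$$m_0=1-\omega+\frac{\omega\sigma}{2\gamma},\qquad m_1=(1-\omega)\sigma+\frac{\omega\sigma}{2\gamma}.$$
Put $\bar\gamma=(1-\omega)\gamma+\omega/2$ and $m_2=(1-\omega)\gamma m_0+\omega m_1/2$.

A unit of investment raises current output by $m_0$ or $m_1$, according to the current shock. It raises expected output $k\ge1$ periods later by $m_2\bar\gamma^{k-1}$. These effects do not depend on the firm's size or its other choices, so optimal investment does not depend on $x$.

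As $\omega\to0$, $(m_0,m_1,m_2,\bar\gamma)\to(1,\sigma,\gamma,\gamma)$. Hence, for small $\omega$,
$$\frac{\beta m_2}{1+\beta\bar\gamma}<m_1<\frac{m_2}{1+\bar\gamma},\qquad m_2<\Lambda m_1. \tag{15}$$
The function $M_pq$ has slope $m_2$, and $q$ has slope at least $m_1$ on $X$. This proves (ii).

Consider the prices $P_t=1+(-1)^t/2$. After a high shock, the marginal value of investment is $A+(-1)^tA'$, where
$$A=m_1+\frac{\beta m_2}{1-\beta\bar\gamma},\qquad A'=\frac12\Big(m_1-\frac{\beta m_2}{1+\beta\bar\gamma}\Big)\in(0,A).$$
After a low shock it is at least $m_0/2$. For small $\omega$, we have $A+A'<1/4<m_0/2$.

Choose a strictly convex quadratic $\psi$ with $\psi(0.9)=0$ and $A-A'<\psi'<A+A'$ on $[0.9,1]$. Set $d=1$ and $\kappa=\psi^{-1}$. Firms then invest $1$ after a low shock and $0.95+0.05(-1)^t$ after a high shock.

Running this policy from date $-\infty$ gives population states of period two. The oscillating part of $Q_t$ is
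$$0.05\,\omega\Big(m_1-\frac{m_2}{1+\bar\gamma}\Big)(-1)^t .$$
By (15), output is strictly lower at the dates when the price is higher. So there is a smooth, positive, decreasing function $W'=\beta\bar P$ that passes through both pairs $(Q_t,P_t)$. With this demand, the cycle is an equilibrium path.

Assumption 4(i) holds, and hence so do Assumptions 1 and 2. Step 1 of the proof of Theorem 1 does not use Assumption 3, so the equilibrium prices from this initial state are unique. This proves (iii).

Finally, $\kappa$ is $C^1$, strictly increasing and strictly concave, with $\kappa(0)>0$. The shock takes one value below $1$ and one above, and $(1-\delta)\zeta\le1/2$. Together with the stated properties of $\bar q$ and $\bar P$, these are LW's assumptions. This proves (i). ∎

### A.3 Finitely Many Firms: Proof of Theorem 5

**Proof.** Fix a date, relabel it $0$, and condition on everything up to and including the choices $x_{j,0}$. Let $(P_t,Q_t)$ be the mean field equilibrium path from the empirical law of the $x_{j,0}$. Let $\bar c_t$ be its average cost. Its policy has the form $x_t=G_t(z_t)$.

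In the game, put $Y_t=H^N_{t+1}$ and $P^N_t=W'(Y_t)$, and let $c^N_t$ be the firms' average cost. Apart from revenue at date $1$, which is already beyond its control, firm $j$ earns
$$\sum_{t\ge1}\beta^{t-1}\big(P_t^N\bar q(z_{j,t+1})-d\,a_{j,t}\big).$$

*Step 1: deviating to the mean field policy.* The laws of $\min\{x\zeta,\bar z\}$ for $x\in X$ are mutually absolutely continuous. Their likelihood ratios have second moments at most
$$D=\exp\big(\log^2(\max X/\min X)\big/\operatorname{Var}\log\zeta\big).$$
Let $L^j_t$ be the product, over $u=1,\dots,t$, of the likelihood ratio of $z_{j,u+1}$ under the choice $G_u(z_{j,u})$ relative to the equilibrium choice $x_{j,u}$.

Weighting the equilibrium law by $L^j_t$ gives the law of the states up to date $t+1$ when firm $j$ alone switches to $G$. For $l\neq j$, weighting by $L^j_tL^l_t$ gives the law when both firms switch, and their states are then independent. Hence the variables $Z^j_t=L^j_t\,\bar q(z_{j,t+1})$ are pairwise uncorrelated. Their second moments are at most $CD^t$, and their means average to $Q_t$. It follows that
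$$\Big|\frac1N\sum_j\mathbb E[P^N_tZ^j_t]-Q_t\,\mathbb EP^N_t\Big|\le C\min\{1,(D^t/N)^{1/2}\}\le C(D^t/N)^{b_0},$$
where $b_0\in(0,1/2]$ is chosen so that $\beta D^{b_0}<1$. Averaging the equilibrium inequalities over firms gives
$$\sum_t\beta^{t-1}\mathbb E[P^N_tY_t-c^N_t]\ge\sum_t\beta^{t-1}\big(Q_t\,\mathbb EP^N_t-\bar c_t\big)-\eta-CN^{-b_0}.$$

*Step 2: comparing prices.* The equilibrium behavior of a randomly chosen firm is a plan in the mean field problem. Therefore
$$\sum_t\beta^{t-1}(P_tQ_t-\bar c_t)\ge\sum_t\beta^{t-1}\mathbb E[P_tY_t-c^N_t].$$
Adding the last two inequalities gives
$$\sum_t\beta^{t-1}\,\mathbb E\big[(P_t^N-P_t)(Y_t-Q_t)\big]\ge-C\Delta,\qquad \Delta=\eta+N^{-b_0}.$$
Since $W'$ is decreasing and Lipschitz, $\sum_t\beta^{t-1}\mathbb E|P^N_t-P_t|^2\le C\Delta$. By Theorem 4, for every $u\ge1$,
$$\mathbb E|P^N_u-p^*|\le C\big(\theta^u+\beta^{-u/2}\Delta^{1/2}\big). \tag{16}$$

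*Step 3: uniformity in time.* The bound (16) holds from any conditioning date and any history. Prices are bounded, so we may assume that $\Delta<1$ and $t\ge3$. Let $u^*$ be the least integer with $\beta^{u^*}\le\Delta^{1/2}$. Apply (16) with $u=\min\{t-2,u^*\}$, conditioning at date $t-1-u$. Then $\beta^{-u/2}\Delta^{1/2}\le C\Delta^{1/4}$, and $\theta^u$ is at most $\theta^{t-2}$ plus a fixed positive power of $\Delta$. In the original dating, $P^N_{t-1}=\beta\bar P(H^N_t)$ and $p^*=\beta\bar P(H^*)$. The theorem follows. ∎
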